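\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singular diffusions with rough gradient noise]{Singular diffusion equations with rough gradient Stratonovich noise: well-posedness and the optimal H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

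\subjclass[2020]{Primary: 35K92, 60H15; Secondary: 35K67, 49J40, 60H07}
\keywords{Stochastic variational inequality, total variation flow, singular $p$-Laplace, transport noise, Wiener solution}

\begin{abstract}
We prove that the total variation flow and the singular $p$-Laplace equation with gradient Stratonovich noise and Neumann boundary conditions have a unique solution in the sense of stochastic variational inequalities (SVI), on every bounded Lipschitz domain and for all divergence-free tangential coefficient fields of class $C^\alpha$, $\alpha>1/2$. This removes the Killing, commutation and convexity hypotheses of [Ciotir, T\"olle; J. Funct. Anal., 271 (2016)]. The range of $\alpha$ is optimal, since uniqueness fails for $\alpha=1/2$. For $p>1$, we single out a canonical SVI solution, and prove its existence and uniqueness, for fields which are merely bounded and measurable.
\end{abstract}

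\maketitle

\section{Introduction}

Let $\Ocal\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with outer normal $\nu$. We study the equation
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
dX_t&\in\div[\Psi(\nabla X_t)]\,dt+\sum_{i\ge1}\langle b_i,\nabla X_t\rangle\circ d\beta^i_t&&\text{in }(0,T)\times\Ocal,\\
X_0&=x&&\text{in }\Ocal,\\
\partial X_t/\partial\nu&=0&&\text{on }(0,T)\times\partial\Ocal.
\end{aligned}\right.
\end{equation}
Here $\Psi=\partial\varphi$ with $\varphi=\frac1p|\cdot|^p$ and $p\in[1,2]$, so that $p=1$ gives the multi-valued total variation flow. The $\beta^i$ are independent Brownian motions on a normal filtered probability space $(\Omega,\Fcal,\{\Fcal_t\},\P)$, and $x\in L^2(\Omega,\Fcal_0,\P;L^2(\Ocal))$. The fields $\bb=(b_i)_{i\ge1}$ are divergence-free and tangent to $\partial\Ocal$. With $B_iu:=\langle b_i,\nabla u\rangle$, the It\^o form of \eqref{eq:main} is
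\begin{equation}\label{eq:ito}
dX_t\in\div[\Psi(\nabla X_t)]\,dt+\frac12\sum_iB_i^2X_t\,dt+\sum_iB_iX_t\,d\beta^i_t .
\end{equation}

For $p>2$, the drift controls the noise and the variational theory applies, see \cite{DLT}. For $p<2$ it does not. Coercive drifts with commuting noise operators were treated in \cite{BBHT}. Ciotir and T\"olle \cite[Theorem 4.1]{CT} proved that \eqref{eq:main} is well posed in terms of stochastic variational inequalities (SVI, cf.\ \cite{BR}) if $\Ocal$ is smooth and convex and the $b_i$ are finitely many commuting Killing fields, that is, infinitesimal rotations of $\Ocal$. Munteanu and R\"ockner \cite{MR} solved the Dirichlet problem on smooth convex domains for flows which commute with each other and with the Laplacian. T\"olle \cite{To} removed the mutual commutation on the torus and allowed anisotropic drifts, but his condition (R) is again the Killing equation when the drift is isotropic. A different notion of weak solution, defined through an optimal control problem, is studied for continuous nonlinearities in \cite{BBT}.

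We show that none of the geometric hypotheses is needed for \eqref{eq:main}, and we determine how much regularity is needed.
\begin{itemize}
\item If $\bb\in C^\alpha$ with $\alpha>1/2$, then there is a unique SVI solution in the sense of \cite{CT}, for every $p\in[1,2]$. It is continuous in time, satisfies an It\^o equation and the energy identity, and depends continuously on $x$ and $\bb$ (Theorem \ref{thm:main}).
\item For $\alpha=1/2$, uniqueness of SVI solutions fails for every $p$. For $p=1$, the threshold is not only a feature of the definition: the solution map on smooth fields has no continuous extension to $C^\alpha$ if $\alpha<1/2$ (Theorem \ref{thm:sharp}).
\item If $p>1$, then for every bounded measurable $\bb$ there is exactly one weak solution which is a functional of the data and has finite energy in a suitable sense. It is an SVI solution (Theorem \ref{thm:wiener}).
\end{itemize}
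For $p=1$ and $\alpha\le1/2$ we obtain existence of SVI solutions, but we do not know a criterion that selects one of them. We do not treat the Dirichlet problem of \cite{MR} or the anisotropic drifts of \cite{To}.

\subsection*{Discussion of the method}
In \cite{CT,MR,To}, the geometry serves to obtain an $H^2$-bound for a viscous approximation. No such bound is available for H\"older fields. A transformation by a smooth stochastic flow is not available either, since the It\^o drift $\sum_i\langle b_i,\nabla\rangle b_i$ is only a distribution.

We use instead the midpoint argument for parabolic variational inequalities, which goes back to Lions and Brezis \cite{Br}. It reduces uniqueness to the construction of sufficiently many test processes. We obtain these from a linear equation with a dissipation of order less than one. Their increments are estimated through the two-point motion, whose generator is kept in divergence form. In the spirit of Davies' weighted estimates \cite{Da}, we take a slightly convex function of the expected increment. The It\^o drift then costs only a logarithmic factor.

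For measurable fields we mollify in $\omega$ rather than in space. The Ornstein--Uhlenbeck semigroup weakens the noise but not the It\^o correction, and it is a contraction on every $L^q(\Omega)$. For linear equations, Wiener solutions are due to Le Jan and Raimond \cite{LJR}, and Lototsky and Rozovskii \cite{LoR} rescaled the chaos components to gain parabolicity. We combine the latter idea with monotonicity.

\subsection*{Organization of the paper}
Section \ref{sec:hyp} contains the hypotheses and the linear estimate. In Section \ref{sec:svi} we recall SVI solutions and construct test processes. Well-posedness is proved in Section \ref{sec:main}, and optimality in Section \ref{sec:sharp}. Section \ref{sec:rough} deals with measurable fields. The appendix provides an extension operator for divergence-free fields.

\subsection*{Notation}
We set $H:=L^2(\Ocal)$, $V:=H^1(\Ocal)$ and $\Omega_T:=\Omega\times(0,T)$. The norm and inner product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$, also for vector- or sequence-valued functions. All processes are progressively measurable. We write $\delta_zu(\xi):=u(\xi+z)-u(\xi)$. We fix a smooth probability density $j$ supported in the unit ball and set $j_h:=h^{-d}j(\cdot/h)$. The constant $C$ may vary. We shall use Scheff\'e's lemma in the following form: if $a_n,a\ge0$, $\liminf a_n\ge a$ a.e.\ and $\limsup\int a_n\le\int a<\infty$, then $a_n\to a$ in $L^1$.

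\section{Hypotheses and a two-point estimate}\label{sec:hyp}

\begin{assumption}\label{A1}
$\sum_i|b_i|^2\in L^\infty(\Ocal)$, and $\int_\Ocal\langle b_i,\nabla v\rangle\,d\xi=0$ for all $i$ and all $v\in W^{1,1}(\Ocal)$.
\end{assumption}

This is the weak form of $\div b_i=0$ and $\langle b_i,\nu\rangle=0$. It is in force throughout. It implies that $B:=(B_i)_i$ is bounded from $V$ to $L^2(\Ocal;l^2)$ and that
\begin{equation}\label{eq:skew}
(B_iu,v)=-(u,B_iv),\qquad (B_iu,u)=0,\qquad u,v\in V.
\end{equation}
As in \cite{CT}, $B_i^2u\in V^*$ is the functional $v\mapsto-(B_iu,B_iv)$.

\begin{assumption}\label{A2}
$\bb\in C^\alpha(\overline\Ocal;l^2(\R^d))$ for some $\alpha\in(1/2,1)$.
\end{assumption}

\begin{example}
The fields admitted in \cite{CT} satisfy both assumptions. So does every finite family $b_i=\nabla^\perp\psi_i$ in the plane with $\psi_i\in C^{1,\alpha}(\overline\Ocal)$ locally constant on $\partial\Ocal$.
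\end{example}

Suppose for the rest of this section that Assumption \ref{A2} holds. By Lemma \ref{lem:ext}, $\bb$ extends to a divergence-free $C^\alpha$-field on a flat torus $\T\supset\overline\Ocal$. We keep the symbols $\bb$ and $B_i$ for the extension. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega_T\times\T)$, and we set $\Pi_hu:=j_h*j_h*u$. Fix exponents
\[
2-2\alpha<\tau<\sigma<1 .
\]
Let $k(z):=c(1+|z|^2)^{-(d+5)/2}$ be a probability density on $\R^d$, and let $k_h:=h^{-d}k(\cdot/h)$. For small $\ell>0$ define
\[
\lambda:=\ell^\tau,\qquad I_\ell:=\{\ell,\ell/2,\ell/4,\dots\},\qquad Au:=-\sum_{h\in I_\ell}h^{-\sigma}\int_{\R^d}k_h(y)\,\delta_yu\,dy .
\]
The operator $A$ is symmetric, and $\int_\T\gamma(u)Au\,d\xi\ge0$ for nondecreasing Lipschitz functions $\gamma$. Since $\sigma<1$,
\begin{equation}\label{eq:A}
\|Au\|_{L^2(\T)}\le C\ell^{1-\sigma}\|\nabla u\|_{L^2(\T)},\qquad \|Au\|_{L^1(\T)}\le C\ell^{1-\sigma}|Du|(\T).
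\end{equation}
We consider the linear equation on $\T$
\begin{equation}\label{eq:lin}
dZ=\big[\lambda^{-1}(F-Z)-AZ\big]dt+\frac12\sum_iB_i^2Z\,dt+\sum_iB_iZ\,d\beta^i .
\end{equation}
An $\Fcal_0$-measurable initial value $Z_0$, or a process $F$, is called \emph{$K$-regular} if it is bounded by $K$ and each of its spatial derivatives, of any order, is uniformly bounded.

\begin{prop}\label{prop:key}
Let $K\ge1$. There are constants $\ell_0,\gamma,C>0$ and a function $e$ with $e(\ell)\to0$ as $\ell\to0$, depending on $\bb$ only through a bound for its $C^\alpha$-norm, with the following property. For $\ell\le\ell_0$ and $K$-regular $Z_0,F$, equation \eqref{eq:lin} has a solution $Z\in L^2(\Omega_T;H^1(\T))$ with $|Z|\le K$ such that, for $q\in\{p,2\}$,
\begin{align}
\|\nabla Z\|_q&\le\Xi_q+e(\ell)(1+\Xi_q),\label{eq:key1}\\
\|\nabla(Z-\Pi_hZ)\|_q&\le Ch^\gamma(1+\Xi_q),\qquad h\in I_\ell,\label{eq:key2}
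\end{align}
where $\Xi_q^q:=\lambda\E\|\nabla Z_0\|_{L^q(\T)}^q+\|\nabla F\|_q^q$.
\end{prop}

\begin{proof}
\emph{Step I (reduction to smooth solutions):}
We keep finitely many $b_i$, mollify them, and add a term $\mu\Delta Z\,dt$ with $\mu>0$. This does not increase the H\"older norm. It suffices to prove the bounds for the new equation, uniformly in the approximation. Indeed, the approximating fields converge uniformly, \eqref{eq:key1} with $q=2$ yields a weak limit in $L^2(\Omega_T;H^1(\T))$ which solves \eqref{eq:lin}, and the bounds survive weak limits.

By \cite[Theorem 4.2.4]{LR}, applied in the triples $H^{n+1}\subset H^n\subset H^{n-1}$, the new equation has a solution $Z\in L^2(\Omega;C([0,T];H^n(\T)))$ for all $n$. It\^o's formula for $\int_\T S(Z)\,d\xi$, with $S\ge0$ smooth, convex and vanishing exactly on $[-K,K]$, gives $|Z|\le K$.

\emph{Step II (the two-point inequality):}
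Let $m\in[1,2]$ and $h\le\ell$. Write $v:=\delta_zZ(\xi)$ and $v':=\delta_zZ(\xi+y)$, and let $\mathfrak m_h$ be the finite measure $\P\otimes dt\otimes d\xi\otimes k_h(y)dy\otimes k_h(z)dz$. Set
\[
N_h:=\int|v|^m\,d\mathfrak m_h,\qquad
N_h^0:=\int k_h(z)\big(\lambda\E\|\delta_zZ_0\|_{L^m(\T)}^m+\|\delta_zF\|_m^m\big)dz .
\]
If $m>1$ and $h\in I_\ell$, set
\[
D_h:=\frac{m(m-1)}2\int(|v|+|v'|)^{m-2}|v'-v|^2\,d\mathfrak m_h ,
\]
and set $D_h:=0$ otherwise. We claim that
\begin{equation}\label{eq:twopoint}
N_h+\lambda h^{-\sigma}D_h\le\Big(1+\frac C{|\log h|}\Big)N_h^0+C\lambda h^{2\alpha-2}|\log h|^2(N_h+h^2).
\end{equation}

On $\T\times\R^d$ consider the divergence-free vector fields
\[
\mathcal B_i:=\langle b_i(\xi),\nabla_\xi\rangle+\langle\delta_zb_i(\xi),\nabla_z\rangle .
\]
They satisfy $\mathcal B_i\delta_zu=\delta_zB_iu$. Let $S(r):=(r^2+\iota^2)^{m/2}$ with $\iota\in(0,1)$, and let $f:=\E S(v)$ and $g:=\E S(\delta_zF)$. These are nonnegative bounded functions of $(t,\xi,z)$. It\^o's formula and the convexity of $S$ give
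\begin{equation}\label{eq:f}
\partial_tf+R\le\frac12\sum_i\mathcal B_i^2f-Af+\mu\Delta_\xi f+\lambda^{-1}(g-f),
\end{equation}
where $A$ acts in $\xi$ and
\[
R:=\sum_{h'\in I_\ell}(h')^{-\sigma}\,\E\int k_{h'}(y)\big[S(v')-S(v)-S'(v)(v'-v)\big]dy .
\]
All terms of $R$ are nonnegative. Now let
\[
\kappa:=|\log h|^{-2},\qquad\Gamma(s):=h^2\big[(1+s/h^2)^{1+\kappa}-1\big].
\]
On the ranges of $f$ and $g$ we have
\begin{equation}\label{eq:Gamma}
1\le\Gamma'\le1+C/|\log h|,\qquad(\Gamma')^2/\Gamma''\le2|\log h|^2(\Gamma+h^2).
\end{equation}
We multiply \eqref{eq:f} by $\Gamma'(f)k_h(z)$ and integrate over $\T\times\R^d$. The terms with $A$ and $\Delta_\xi$ are nonpositive, and $\Gamma'(f)(g-f)\le\Gamma(g)-\Gamma(f)$. Moreover,
\begin{align*}
\int\Gamma'(f)k_h\,\mathcal B_i^2f
&=-\int\Gamma''(f)|\mathcal B_if|^2k_h-\int\Gamma'(f)\,\mathcal B_if\,\mathcal B_ik_h\\
&\le\frac14\int\frac{\Gamma'(f)^2}{\Gamma''(f)}\,|\mathcal B_i\log k_h|^2\,k_h ,
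\end{align*}
and $\sum_i|\mathcal B_i\log k_h|^2\le C|z|^{2\alpha}(h+|z|)^{-2}\le Ch^{2\alpha-2}$. Therefore
\begin{align*}
\frac d{dt}\int\Gamma(f)k_h+\int Rk_h
&\le\frac1\lambda\int(\Gamma(g)-\Gamma(f))k_h\\
&\quad+Ch^{2\alpha-2}|\log h|^2\int(\Gamma(f)+h^2)k_h .
\end{align*}
We integrate in time, multiply by $\lambda$, compare $\Gamma(s)$ with $s$ by \eqref{eq:Gamma}, and let $\iota\to0$. If $m>1$ and $h\in I_\ell$, we keep the term $h'=h$ of $R$ and bound it from below by Taylor's formula for $|\cdot|^m$. This proves \eqref{eq:twopoint}.

\emph{Step III (small scales):}
Let $\Theta:=1+\Xi_q+\|\nabla Z\|_q$, which is finite. Take $h\in I_\ell$ and $m:=\min\{2,q+(\sigma-\tau)/2\}>1$. Since $Z$, $Z_0$ and $F$ are bounded by $K$, we have $N_h+N_h^0\le Ch^q\Theta^q$. Since $\lambda\ge h^\tau$ and $2\alpha-2>-\tau$, \eqref{eq:twopoint} gives $D_h\le Ch^{q+\sigma-\tau}\Theta^q$. As $\frac12+\frac{2-m}{2q}\le\frac1q$, H\"older's inequality yields, with $\gamma:=(\sigma-\tau)/4$,
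\[
\|\delta_y\delta_zZ\|_{L^q(\mathfrak m_h)}\le CD_h^{1/2}\,\big\||v|+|v'|\big\|_{L^q(\mathfrak m_h)}^{(2-m)/2}\le Ch^{1+\gamma}\Theta .
\]
We have $\nabla(\Pi_{h/2}-\Pi_h)Z=(j_{h/2}-j_h)*\nabla(j_{h/2}+j_h)*Z$. The two kernels have integral zero, and they are bounded by $Ck_h$ and $Ch^{-1}k_h$ respectively. So this expression is a weighted integral of $\delta_y\delta_zZ$, and its norm $\|\cdot\|_q$ is at most $Ch^\gamma\Theta$. Summing over the scales, we get
\begin{equation}\label{eq:small}
\|\nabla(Z-\Pi_hZ)\|_q\le Ch^\gamma\Theta,\qquad h\in I_\ell .
\end{equation}

\emph{Step IV (the scale $\ell$):}
Now take $m:=q$ and $h:=\ell/|\log\ell|$. Then $\lambda h^{2\alpha-2}|\log h|^2\to0$ as $\ell\to0$. As in \cite{BBM}, we use the identity $\int k_h(z)|\langle z,a\rangle|^qdz=(c_qh|a|)^q$ for $a\in\R^d$, with a constant $c_q>0$. It gives $N_h^0\le(c_qh\Xi_q)^q$. By \eqref{eq:twopoint}, $N_h^{1/q}\le c_qh\Xi_q+o(1)h\Theta$. By Taylor's formula,
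\[
\|\langle z,\nabla\Pi_\ell Z\rangle\|_q\le\|\delta_zZ\|_q+C|z|^2\ell^{-1}\Theta .
\]
Taking the norm of $L^q(k_h\,dz)$, we get $c_qh\|\nabla\Pi_\ell Z\|_q\le N_h^{1/q}+Ch^2\ell^{-1}\Theta$. Together with \eqref{eq:small}, this shows that $\|\nabla Z\|_q\le\Xi_q+o(1)\Theta$. For small $\ell$ we can absorb the term $\|\nabla Z\|_q$ on the right. This proves \eqref{eq:key1}, and then \eqref{eq:key2} follows from \eqref{eq:small}.
\end{proof}

\section{Stochastic variational inequalities (SVI)}\label{sec:svi}

For $u\in H$, let $\Phi(u):=\int_\Ocal\varphi(\nabla u)\,d\xi$ if $p>1$ and $u\in W^{1,p}(\Ocal)$. Let $\Phi(u):=|Du|(\Ocal)$ if $p=1$ and $u\in BV(\Ocal)$. In all other cases let $\Phi(u):=\infty$. This functional is convex and lower semicontinuous on $H$. We write $\Phi_{\mathcal U}$ for the same functional on an open set $\mathcal U\subset\T$. The following is \cite[Definition 3.1]{CT}.

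\begin{defn}
A \emph{test process} is a process $Z\in L^2(\Omega_T;V)$ such that, for some $Z_0\in L^2(\Omega,\Fcal_0,\P;V)$ and $G\in L^2(\Omega_T;H)$,
\begin{equation}\label{eq:test}
Z_t=Z_0+\int_0^tG_s\,ds+\frac12\sum_i\int_0^tB_i^2Z_s\,ds+\sum_i\int_0^tB_iZ_s\,d\beta^i_s .
\end{equation}
We set $J_Z(u):=\Phi(Z)-\Phi(u)-(G,u-Z)$. A process $X\in L^2(\Omega_T;H)$ with $\Phi(X)\in L^1(\Omega_T)$ is an \emph{SVI solution} to \eqref{eq:ito} if, for every test process $Z$ and a.e.\ $t$,
\begin{equation}\label{eq:svi}
\frac12\E\|X_t-Z_t\|^2\le\frac12\E\|x-Z_0\|^2+\E\int_0^tJ_Z(X)\,ds .
\end{equation}
\end{defn}

In \eqref{eq:test}, the It\^o correction is integrated in $V^*$. Its integral lies in $H$, because all other terms do. Test processes have continuous paths in $H$ by \cite[Theorem 4.2.5]{LR}. Note that $J_Z$ is concave and upper semicontinuous.

\begin{prop}\label{prop:approx}
Suppose that Assumption \ref{A2} holds. Let $M\in L^2(\Omega_T;H)$ with $\Phi(M)\in L^1(\Omega_T)$, let $x\in L^2(\Omega,\Fcal_0,\P;H)$, and let $\vartheta>0$. Then there is a test process $Z$ with
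\begin{equation}\label{eq:approx}
\E\|x-Z_0\|^2+\E\int_0^T[J_Z(M)]^+\,dt\le\vartheta .
\end{equation}
It is the restriction to $\Ocal$ of a solution from Proposition \ref{prop:key}, with $\ell$ as small as we wish.
\end{prop}

\begin{proof}
Choose $K$ and a $K$-regular $Z_0$ with $\E\|x-Z_0\|^2\le\vartheta/2$. Let $M_K$ be the truncation of $M$ at $\pm K$. Extension by local reflections is continuous in $L^1$, $W^{1,p}$ and $BV$, and it creates no derivative on $\partial\Ocal$, see \cite[Proposition 3.21]{AFP}. Extend $M_K$ to $\T$ in this way and truncate again. With $\Ocal':=\T\setminus\overline\Ocal$, the result $\tilde M$ satisfies $|\tilde M|\le K$ and
\[
\Phi_\T(\tilde M)=\Phi(M_K)+\Phi_{\Ocal'}(\tilde M)\in L^1(\Omega_T).
\]
Let $F:=j_r*\tilde M$, with $r=r(\ell)$ so small that $\|F-\tilde M\|_2\le\lambda^2$. Let $Z=Z^\ell$ be the solution from Proposition \ref{prop:key}. Since $\Phi_\T(F)\le\Phi_\T(\tilde M)$, the bound \eqref{eq:key1} gives
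\begin{equation}\label{eq:limsup}
\limsup_{\ell\to0}\E\int_0^T\Phi_\T(Z)\,dt\le\E\int_0^T\Phi_\T(\tilde M)\,dt .
\end{equation}

\emph{Step I (restriction to $\Ocal$):}
Let $\chi_h:=j_h*1_\Ocal$. By Assumption \ref{A1},
\[
B_i\chi_h(\xi)=\int_\Ocal\langle b_i(\xi)-b_i(y),\nabla j_h(\xi-y)\rangle\,dy .
\]
Hence $|B\chi_h|\le Ch^{\alpha-1}$. Also, $B\chi_h$ vanishes outside the $h$-neighborhood of $\partial\Ocal$. So $\|B\chi_h\|_{L^2(\T)}^2\le Ch^{2\alpha-1}\to0$. We test \eqref{eq:lin} with $\chi_hv$, where $v\in C^\infty(\T)$, and let $h\to0$. This shows that $Z|_\Ocal$ satisfies \eqref{eq:test} with $G:=[\lambda^{-1}(F-Z)-AZ]|_\Ocal$. By \eqref{eq:A}, $G\in L^2(\Omega_T;H)$.

\emph{Step II (convergence of the energy):}
Testing \eqref{eq:lin} with a smooth $v$ and using \eqref{eq:limsup}, we get $\E|\int_0^t\int_\T(F-Z)v|\le C_v\lambda$ for all $t$. As $F-Z$ is bounded, it tends to zero weakly in $L^2(\Omega_T\times\T)$ as $\ell\to0$. It\^o's formula for the squared norm gives $\E\int_0^T\int_\T(Z-F)Z\le C\lambda$. Since $F\to\tilde M$ strongly, it follows that $\|Z-\tilde M\|_2\to0$.

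Along a subsequence, $Z\to\tilde M$ in $L^2(\T)$ a.e.\ on $\Omega_T$. By Fatou's lemma for $\Phi_{\Ocal'}$, the inequality \eqref{eq:limsup} also holds with $\Ocal$ in place of $\T$. By Scheff\'e's lemma, $\Phi(Z)\to\Phi(M_K)$ in $L^1(\Omega_T)$. Note that $\Phi(M_K)\le\Phi(M)$.

\emph{Step III (the drift):}
Since $|Z|\le K$, we have $(M_K-Z)(M-Z)\ge0$ in $\Ocal$. With $w:=1_\Ocal(M-Z)$, \eqref{eq:A} therefore gives
\begin{align*}
-(G,M-Z)&\le\lambda^{-1}\|F-M_K\|\,\|M-Z\|+\int_\T Z\,Aw\,d\xi\\
&\le\lambda^{-1}\|F-M_K\|\,\|M-Z\|+CK\ell^{1-\sigma}|Dw|(\T).
\end{align*}
By the trace theorem, $|Dw|(\T)\le C(1+\|M\|+\Phi(M)+\Phi(Z))$. So the right-hand side tends to zero in $L^1(\Omega_T)$. Together with Step II, this proves \eqref{eq:approx} for small $\ell$.
\end{proof}

\section{Existence and uniqueness}\label{sec:main}

\begin{thm}\label{thm:main}
Let $p\in[1,2]$, let Assumptions \ref{A1} and \ref{A2} hold, and let $x\in L^2(\Omega,\Fcal_0,\P;H)$.
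\begin{enumerate}
\item[(i)] There is a unique SVI solution $X$ to \eqref{eq:ito}. It has a version in $L^2(\Omega;C([0,T];H))$ with $X_0=x$. If $Y$ is the solution starting from $y$, then
\[
\sup_{t\in[0,T]}\|X_t-Y_t\|\le\|x-y\|\qquad\P\text{-a.s.}
\]
\item[(ii)] Almost surely, $\frac12\|X_t\|^2+p\int_0^t\Phi(X_s)\,ds=\frac12\|x\|^2$ for all $t$. There is a process $\eta$, with $\eta=\Psi(\nabla X)$ if $p>1$ and $|\eta|\le1$ if $p=1$, such that for all $v\in C^\infty(\overline\Ocal)$,
\begin{align*}
(X_t,v)=(x,v)&-\int_0^t(\eta_s,\nabla v)\,ds-\frac12\int_0^t\!\!\int_\Ocal\Big\langle\sum_i(B_iv)b_i,DX_s\Big\rangle\,ds\\
&-\sum_i\int_0^t(X_s,B_iv)\,d\beta^i_s .
\end{align*}
\item[(iii)] If fields $\bb^n$ satisfy Assumption \ref{A1} and converge to $\bb$ in $C^\alpha$, then the corresponding solutions satisfy $\E\|X^n_t-X_t\|^2\to0$ for all $t$.
\end{enumerate}
\end{thm}

\subsection{Existence}

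\begin{proof}
Steps I and II use only Assumption \ref{A1}.

\emph{Step I (viscosity):}
Let $\varphi_\eps:=\varphi$ if $p>1$, and $\varphi_\eps:=(|\cdot|^2+\eps^2)^{1/2}$ if $p=1$. We include a parameter $\rho\in(0,1]$ for use in Section \ref{sec:rough}. By \cite[Theorem 4.2.4]{LR}, applied in $V\subset H\subset V^*$, the equation
\begin{equation}\label{eq:visc}
dX^\eps=\div[\eta^\eps+\eps\nabla X^\eps]\,dt+\frac12\sum_iB_i^2X^\eps dt+\rho\sum_iB_iX^\eps d\beta^i,
\end{equation}
with $\eta^\eps:=\nabla\varphi_\eps(\nabla X^\eps)$ and $X^\eps_0=x$, has a unique solution in $L^2(\Omega_T;V)$. By \eqref{eq:skew}, It\^o's formula for the squared norm has no martingale term, as was also used in \cite{CT,MR}. Thus, almost surely,
\begin{equation}\label{eq:energy}
\frac12\|X^\eps_t\|^2+\int_0^t\Big[(\eta^\eps,\nabla X^\eps)+\eps\|\nabla X^\eps\|^2+\frac{1-\rho^2}2\|BX^\eps\|^2\Big]ds=\frac12\|x\|^2 .
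\end{equation}
Here $|(\eta^\eps,\nabla X^\eps)-p\Phi(X^\eps)|\le C\eps$. Now let $\rho=1$. In the same way we get $\|X^\eps_t-Y^\eps_t\|\le\|x-y\|$ and, for every test process $Z$,
\begin{equation}\label{eq:visc-svi}
\begin{split}
\frac12\|X^\eps_t-Z_t\|^2+\frac\eps2\int_0^t\|\nabla X^\eps\|^2ds
&\le\frac12\|x-Z_0\|^2+\int_0^tJ_Z(X^\eps)\,ds\\
&\quad+C\eps\int_0^t(1+\|\nabla Z\|^2)\,ds .
\end{split}
\end{equation}

\emph{Step II ($\eps\to0$):}
By \eqref{eq:energy}, along a sequence, $X^\eps\to X$ weakly in $L^2(\Omega_T;H)$, and $\Phi(X)\in L^1(\Omega_T)$. By Mazur's lemma, convex combinations of the $X^\eps$ converge strongly and a.e. By convexity and Fatou's lemma, \eqref{eq:visc-svi} implies that a.s., for a.e.\ $t$,
\begin{equation}\label{eq:path}
\frac12\|X_t-Z_t\|^2\le\frac12\|x-Z_0\|^2+\int_0^tJ_Z(X)\,ds .
\end{equation}
In particular, $X$ is an SVI solution.

\emph{Step III (continuity and strong convergence):}
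Take $Z$ from Proposition \ref{prop:approx} with $M=X$. By \eqref{eq:path}, $\E\operatorname{ess\,sup}_t\|X_t-Z_t\|^2\le2\vartheta$. Letting $\vartheta\to0$, we see that $X$ has a continuous version with $X_0=x$.

Next, take expectations in \eqref{eq:visc-svi} for this $Z$, and write
\[
J_Z(X^\eps)=J_Z(X)+\Phi(X)-\Phi(X^\eps)-(G,X^\eps-X).
\]
The last term vanishes in the limit by weak convergence. Hence
\[
\limsup_{\eps\to0}\E\Big[\frac12\|X^\eps_t-Z_t\|^2+\int_0^t\Big(\frac\eps2\|\nabla X^\eps\|^2+\Phi(X^\eps)-\Phi(X)\Big)ds\Big]\le\vartheta .
\]
We use the weak lower semicontinuity of $\E\int_0^t\Phi$ and let $\vartheta\to0$. It follows that $X^\eps_t\to X_t$ in $L^2(\Omega;H)$ for all $t$, that $\eps\E\int_0^T\|\nabla X^\eps\|^2\to0$, and, by Scheff\'e's lemma, that $\Phi(X^\eps)\to\Phi(X)$ in $L^1(\Omega_T)$. The contraction estimate and the energy identity now follow from Step I.

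\emph{Step IV (the It\^o equation):}
If $p>1$, weak convergence and convergence of the norms give $\nabla X^\eps\to\nabla X$ in $L^p(\Omega_T\times\Ocal)$, and we can pass to the limit in \eqref{eq:visc}. If $p=1$, let $\eta$ be a weak$^*$ limit of $\eta^\eps$. Along a subsequence, $X^\eps\to X$ strictly in $BV(\Ocal)$ a.e.\ on $\Omega_T$. Strict convergence implies convergence of $DX^\eps$ against bounded continuous fields \cite[Proposition 3.15]{AFP}. This identifies the limit of the It\^o correction, and (ii) follows.
\end{proof}

\subsection{Uniqueness and stability}

\begin{proof}[Proof of Theorem \ref{thm:main} (continued)]
Let $X$ and $Y$ be any two SVI solutions starting from $x$. Take $Z$ from Proposition \ref{prop:approx} with $M=(X+Y)/2$. We add the two inequalities \eqref{eq:svi} and use the concavity of $J_Z$. For a.e.\ $t$,
\begin{align*}
\frac14\E\|X_t-Y_t\|^2&\le\frac12\E\|X_t-Z_t\|^2+\frac12\E\|Y_t-Z_t\|^2\\
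&\le\E\|x-Z_0\|^2+2\E\int_0^tJ_Z(M)\,ds\le2\vartheta .
\end{align*}
Hence $X=Y$, which completes the proof of (i).

To prove (iii), it suffices to consider a subsequence along which $X^n\to X^*$ weakly in $L^2(\Omega_T;H)$. By (ii), $\Phi(X^*)\in L^1(\Omega_T)$. Take $Z$ from Proposition \ref{prop:approx} with $M=(X+X^*)/2$. Let $Z^n$ solve \eqref{eq:lin} for the fields $\bb^n$, with the same $\ell$, $Z_0$ and $F$. The extensions of $\bb^n$ converge in $C^\alpha$ by Lemma \ref{lem:ext}, so the bounds of Proposition \ref{prop:key} are uniform in $n$. For $U:=Z^n-Z$, It\^o's formula on $\T$ gives
\[
\E\int_\T U_t^2\le\E\int_0^t\!\!\int_\T\big[|B^nZ^n-BZ|^2-\langle B^nZ^n,B^nU\rangle+\langle BZ,BU\rangle\big].
\]
The integrand vanishes if $B^n$ is replaced by $B$, so the right-hand side is at most $C\|\bb^n-\bb\|_\infty$. With \eqref{eq:key2}, we obtain $Z^n\to Z$ in $L^2(\Omega_T;H^1(\T))$. By \eqref{eq:A}, $G^n\to G$ in $L^2(\Omega_T;H)$. Therefore
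\[
\limsup_n\E\int_0^tJ_{Z^n}(X^n)\,ds\le\E\int_0^tJ_Z(X^*)\,ds .
\]
By continuity, \eqref{eq:svi} holds for all $t$ for the pairs $(X^n,Z^n)$ and $(X,Z)$. Adding these inequalities as above gives $\limsup_n\E\|X^n_t-X_t\|^2\le8\vartheta$.
\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

\begin{thm}\label{thm:sharp}\
\begin{enumerate}
\item[(i)] Let $\Ocal$ be the unit ball of $\R^d$ and let $p\in[1,2]$. There is a single field $b_1\in C^{1/2}(\overline\Ocal)$ satisfying Assumption \ref{A1} for which \eqref{eq:ito} has infinitely many continuous SVI solutions starting from $x(\xi)=\xi_1$.
\item[(ii)] Let $\Ocal$ be a disk in $\R^2$, and let $p=1$, $0<\alpha<1/2$ and $T$ be small. There are $x\in H$ and finite families $\bb^n,\hat\bb^n$ of smooth fields satisfying Assumption \ref{A1}, with a common limit in $C^\alpha$, such that the following holds. The solution $X$ for $\bb^n$ does not depend on $n$, but no subsequence of the solutions $\hat X^n$ for $\hat\bb^n$ converges weakly to $X$ in $L^2(\Omega_T;H)$.
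\end{enumerate}
\end{thm}

\begin{proof}
(i): Let $w(r):=\sum_{n\ge1}2^{-n/2}\cos(2^nr)$ and
\[
b_1(\xi):=w(|\xi|)(-\xi_2,\xi_1,0,\dots,0).
\]
The Weierstrass function $w$ is of class $C^{1/2}$. If $0\ne\psi\in C_c^\infty(\R)$, then $\widehat{\psi w}(2^n+s)=2^{-n/2-1}\hat\psi(s)+O(2^{-n})$ locally uniformly in $s$. Hence $\psi w\notin H^{1/2}(\R)$.

Let $Z$ be a test process and $\chi\in C_c^\infty(0,1)$. Define
\[
u_t(r):=\chi(r)\int_{|\theta|=1}Z_t(r\theta)(\theta_1-\mathrm i\theta_2)\,dS(\theta),
\]
and define $g$ from $G$ in the same way. Then $u\in L^2(\Omega_T;H^1(\R))$, $g\in L^2(\Omega_T;L^2(\R))$, and
\[
du=\big(g-\tfrac12w^2u\big)dt+\mathrm i\,wu\,d\beta^1 .
\]
Apply It\^o's formula to the squared $H^{1/2}$-norm of a Fourier truncation of $u$. The drift term is bounded uniformly in the truncation, by the duality of $L^2$ and $H^1$ in the $H^{1/2}$-inner product. Hence $\E\int_0^t\|wu\|_{H^{1/2}}^2ds<\infty$ for a.e.\ $t$. If $u_t(r_0)\ne0$, then $1/u_t$ is of class $H^1$ near $r_0$, and $H^1(\R)$ multiplies $H^{1/2}(\R)$ into itself. So $wu_t\in H^{1/2}$ would force $w$ to be of class $H^{1/2}$ near $r_0$, which is false. Thus $u=0$, and then $g=0$.

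It follows that $(Z,x)=(G,x)=0$ for every test process. Also, $\frac12\|Z_t\|^2=\frac12\|Z_0\|^2+\int_0^t(G,Z)\,ds$. Therefore $X_t:=e^{-ct}x$ satisfies \eqref{eq:svi} as soon as
\[
\frac12\|X_t\|^2+\int_0^t\Phi(X_s)\,ds\le\frac12\|x\|^2\qquad\text{for all }t.
\]
This holds for every $c\ge2\Phi(x)/\|x\|^2$.

(ii): The mechanism is a Lavrentiev phenomenon, cf.\ \cite{Zh}. Let $\Ocal=\{r<2\}$ in polar coordinates $(r,\phi)$, let $T\le3/8$, and let $x:=1_{\{r<1\}}$. Fix $a\in(\alpha,1/2)$. Choose $\chi,\hat\chi\in C_c^\infty(-4,4)$ with $\chi=0$ on $[-\frac12,\frac12]$, $\chi(s)=1$ for $1\le|s|\le2$, and $\hat\chi=1$ on $[-2,2]$. For $m\ge3$ consider the pair of fields
\[
2^{-m(1+a)}\nabla^\perp\big[\chi(2^m(r-1))\cos(2^m\phi)\big],\qquad
2^{-m(1+a)}\nabla^\perp\big[\chi(2^m(r-1))\sin(2^m\phi)\big].
\]
Their $C^\alpha$-norms are $O(2^{-m(a-\alpha)})$. Let $\bb^n$ consist of the pairs with $m\le n$. Let $\hat\bb^n$ be the same family, but with $\hat\chi$ in place of $\chi$ in the pair $m=n$. Both sequences have the same limit in $C^\alpha$.

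Let $X_t:=(1-2t)x+\frac23t(1-x)$. Then $\dot X=\div\eta$, where $\eta=-\xi$ for $r<1$ and $\eta=-(4-r^2)\xi/(3r^2)$ for $r>1$. We have $|\eta|\le1$, $\eta=0$ on $\partial\Ocal$, and $(\dot X,X)=-\Phi(X)$. Hence $(\dot X,X-Z)\le\Phi(Z)-\Phi(X)$ for all $Z\in V$. The fields $\bb^n$ vanish near $\{r=1\}$, so $x$ is an $L^2$-limit of smooth functions annihilated by $B^n$. Every test process for $\bb^n$ therefore satisfies $d(Z,x)=(G,x)dt$ and $d(Z,1)=(G,1)dt$. Thus
\[
\frac d{dt}\frac12\|X-Z\|^2=(\dot X-G,X-Z)\le J_Z(X),
\]
and $X$ is the SVI solution for each $\bb^n$.

Where its cutoff equals one, the $m$-th pair contributes $r^{-2}2^{-2ma}|\partial_ru|^2$ to $|\hat B^nu|^2$. So, uniformly in $n$,
\[
|\hat B^nu|^2\ge c|r-1|^{2a}|\partial_ru|^2\qquad\text{for }|r-1|\le1/4 .
\]
Let $u:=\E X^\eps$, where $X^\eps$ solves \eqref{eq:visc} for $\hat\bb^n$ and $\rho=1$. We take expectations in \eqref{eq:visc}, test with $u$, and use $|\eta^\eps|\le1$ and \eqref{eq:energy}. This gives
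\[
\frac12\int_0^T\|\hat B^nu\|^2dt\le\frac12\|x\|^2+\E\int_0^T\Phi(X^\eps)\,dt\le C .
\]
Since $|r-1|^{-2a}$ is integrable, the averages of $X^\eps$ over $(\omega,t,\phi)$ are equicontinuous functions of $r$ near $1$, uniformly in $\eps$ and $n$. By Step III in Section \ref{sec:main}, the same is true for $\hat X^n$. So the average of any weak limit of the $\hat X^n$ is continuous at $r=1$. The average of $X$ has a jump there.
\end{proof}

\section{Bounded measurable coefficient fields}\label{sec:rough}

In this section, $p\in(1,2]$, $p':=p/(p-1)$, and only Assumption \ref{A1} is imposed. We suppose that $\Fcal_t$ is generated by $\Fcal_0$ and $\{\beta_s\}_{s\le t}$. An $\Fcal_T$-measurable variable can then be written as $f(\omega,\beta)$, where $f$ is $\Fcal_0$-measurable in $\omega$. For $\rho\in(0,1]$, the Ornstein--Uhlenbeck operator is given by Mehler's formula
\[
P_\rho f:=\int f\big(\omega,\rho\beta+\sqrt{1-\rho^2}\,w\big)\,\mathbb W(dw),
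\]
where $\mathbb W$ is the law of $\beta$, see \cite[Section 1.4]{Nu}. These operators are symmetric and satisfy $P_\rho P_\theta=P_{\rho\theta}$. They are contractions on $L^q(\Omega;E)$ and strongly continuous in $\rho$, for $1\le q<\infty$ and every separable Banach space $E$. They fix $\Fcal_0$-measurable variables and commute with spatial operations. As one checks on simple integrands, they preserve progressive measurability and satisfy
\begin{equation}\label{eq:OU}
P_\rho\int_0^tf_s\,d\beta^i_s=\rho\int_0^tP_\rho f_s\,d\beta^i_s .
\end{equation}

Let $\Wcal$ be the closure of the progressively measurable processes in $L^2(\Omega_T;V)$ under the norm
\begin{equation}\label{eq:W}
\|U\|_{L^2(\Omega_T\times\Ocal)}+\|\nabla U\|_{L^p(\Omega_T\times\Ocal)}+\|BU\|_{L^2(\Omega_T\times\Ocal;l^2)} .
\end{equation}
This space is reflexive and invariant under $P_\rho$. Let $u_0\in L^2(\Omega,\Fcal_0,\P;H)$, $\zeta\in L^{p'}(\Omega_T\times\Ocal;\R^d)$ and $G\in L^2(\Omega_T;H)$. Let $U\in L^2(\Omega_T;H)$ with $\nabla U\in L^p(\Omega_T\times\Ocal)$, and set
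\[
\Lambda_s(v):=(G_s,v)-(\zeta_s,\nabla v)-\frac12\int_\Ocal\langle BU_s,Bv\rangle\,d\xi .
\]
We say that $U$ \emph{solves $(E_\rho)$ with data $(u_0,\zeta,G)$} if, for all $v\in C^\infty(\overline\Ocal)$ and a.e.\ $(\omega,t)$,
\[
(U_t,v)=(u_0,v)+\int_0^t\Lambda_s(v)\,ds-\rho\sum_i\int_0^t(U_s,B_iv)\,d\beta^i_s .
\]
By \eqref{eq:OU}, $P_\theta U$ then solves $(E_{\theta\rho})$ with data $(u_0,P_\theta\zeta,P_\theta G)$.

\begin{defn}
A \emph{Wiener solution} to \eqref{eq:ito} is a process $X$ which solves $(E_1)$ with data $(x,\Psi(\nabla X),0)$ and satisfies $P_\rho X\in\Wcal$ for every $\rho<1$.
\end{defn}

The first condition is the usual weak formulation. The second is a finite energy condition, and it holds in particular if $X\in L^2(\Omega_T;V)$. We do not require that $BX\in L^2$, and we impose no energy inequality.

\begin{thm}\label{thm:wiener}
Let $p\in(1,2]$, let Assumption \ref{A1} hold, and let the filtration be as above. For every $x\in L^2(\Omega,\Fcal_0,\P;H)$ there is a unique Wiener solution $X$. If $Y$ is the Wiener solution starting from $y$, then
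\[
\operatorname*{ess\,sup}_{t\in[0,T]}\E\|X_t-Y_t\|^2\le\E\|x-y\|^2 .
\]
Moreover, $X$ is an SVI solution. In particular, it is the solution of Theorem \ref{thm:main} if Assumption \ref{A2} holds.
\end{thm}

Because of the mixed exponents in \eqref{eq:W}, we first prove an energy identity.

\begin{lem}\label{lem:energy}
If $U\in\Wcal$ solves $(E_\rho)$ with data $(u_0,\zeta,G)$, then for a.e.\ $t$,
\[
\frac12\E\|U_t\|^2+\frac{1-\rho^2}2\E\int_0^t\|BU\|^2ds=\frac12\E\|u_0\|^2+\E\int_0^t\big[(G,U)-(\zeta,\nabla U)\big]ds .
\]
\end{lem}

\begin{proof}
We have $\Lambda\in L^2(\Omega_T;V^*)$. The martingale $m_t:=\rho\sum_i\int_0^tB_iU\,d\beta^i$ is square integrable in $H$. We must show that
\begin{equation}\label{eq:id}
\E\|U_t\|^2=\E\|u_0\|^2+2\E\int_0^t\Lambda_s(U_s)\,ds+\E\|m_t\|^2 .
\end{equation}
For negative times put $U:=u_0$, $\Lambda:=0$ and $m:=0$. For $s<t$ let $\Delta m:=m_t-m_s$ and $R:=U_t-U_s-\Delta m$. For a.e.\ $s,t$ we have $\E(R,v)=\E\int_s^t\Lambda_r(v)\,dr$ for all $v\in L^2(\Omega;V)$. By the definition of $\Wcal$, this extends to $v=U_t$ and, if $s>0$, to $v=U_s$.

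Since $\E(\Delta m,U_s)=0$,
\begin{align*}
\E\|U_t\|^2-\E\|U_s\|^2&=2\E(R,U_t)+\E\|\Delta m\|^2-\E\|R\|^2\\
&\le2\E\int_s^t\Lambda_r(U_t)\,dr+\E\|\Delta m\|^2 .
\end{align*}
Take $s=t-h$, integrate over $t\in(0,t_0)$, divide by $h$, and let $h\to0$. The time averages of $G$, $\zeta$ and $BU$ converge in $L^2$, $L^{p'}$ and $L^2$ respectively. We obtain ``$\le$'' in \eqref{eq:id} at every Lebesgue point $t_0$ of $\E\|U\|^2$.

For the converse, let $\pi$ be the orthogonal projection of $H$ onto a finite-dimensional subspace of $V$. Then
\begin{align*}
\E\|U_t\|^2-\E\|U_s\|^2&=2\E(R,U_s)+\E\|R+\Delta m\|^2\\
&\ge2\E\int_s^t\Lambda_r(U_s+\pi\Delta m)\,dr+\E\|\pi\Delta m\|^2 .
\end{align*}
Take $t=s+h$, integrate over $s\in(0,t_0)$, and divide by $h$. The term $\Lambda_r(\pi\Delta m)$ contributes $O(h^{1/2})$. Also, $h^{-1}\int_0^h\E\|U_s\|^2ds\ge\E\|\pi u_0\|^2-o(1)$, because $U_s\to u_0$ in $L^2(\Omega;V^*)$ as $s\to0$. We let $h\to0$ and then $\pi\to\operatorname{Id}$ to obtain ``$\ge$''.
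\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wiener}]
\emph{Step I (uniqueness):}
Let $X,Y$ be Wiener solutions and let $\zeta:=\Psi(\nabla X)-\Psi(\nabla Y)$. The process $P_\rho(X-Y)\in\Wcal$ solves $(E_\rho)$ with data $(x-y,P_\rho\zeta,0)$. By Lemma \ref{lem:energy},
\[
\frac12\E\|P_\rho(X_t-Y_t)\|^2\le\frac12\E\|x-y\|^2-\E\int_0^t(P_\rho\zeta,P_\rho\nabla(X-Y))\,ds .
\]
As $\rho\to1$, the two factors in the last term converge strongly in $L^{p'}$ and $L^p$. This is where $p>1$ is essential. By monotonicity, $(\zeta,\nabla(X-Y))\ge0$. The contraction estimate and uniqueness follow.

\emph{Step II ($\eps\to0$ for fixed $\rho<1$):}
Write $[\zeta,U]:=\E\int_0^T(T-s)(\zeta_s,\nabla U_s)\,ds$. By \eqref{eq:energy}, the solutions $X^\eps$ of \eqref{eq:visc} are bounded in $\Wcal$, the $\eta^\eps$ are bounded in $L^{p'}$, and $\eps\nabla X^\eps\to0$ in $L^2$. Let $(X^\rho,\eta^\rho)$ be a weak limit point. Then $X^\rho\in\Wcal$ solves $(E_\rho)$ with data $(x,\eta^\rho,0)$.

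Integrate \eqref{eq:energy} over $\Omega_T$, and compare it with the time integral of the identity of Lemma \ref{lem:energy} for $X^\rho$. By weak lower semicontinuity, $\limsup[\eta^\eps,X^\eps]\le[\eta^\rho,X^\rho]$. Minty's argument gives $\eta^\rho=\Psi(\nabla X^\rho)$. By \eqref{eq:energy}, the norms of $X^\rho$ in $L^2$, of $\nabla X^\rho$ in $L^p$ and of $\eta^\rho$ in $L^{p'}$ are bounded uniformly in $\rho$.

\emph{Step III ($\rho\to1$):}
Along a sequence $\rho\to1$, let $X^\rho$, $\nabla X^\rho$ and $\eta^\rho$ converge weakly in these spaces to $X$, $\nabla X$ and $\eta$. Then $X$ solves $(E_1)$ with data $(x,\eta,0)$.

Fix $\theta<1$. For $\rho>\theta$, the process $P_{\theta/\rho}X^\rho\in\Wcal$ solves $(E_\theta)$ with data $(x,P_{\theta/\rho}\eta^\rho,0)$. By Lemma \ref{lem:energy},
\[
\frac{1-\theta^2}2\E\int_0^T\|BP_{\theta/\rho}X^\rho\|^2dt\le\frac12\E\|x\|^2+\|\eta^\rho\|_{L^{p'}}\|\nabla X^\rho\|_{L^p}\le C .
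\]
So these processes are bounded in $\Wcal$. They converge weakly in $L^2$ to $P_\theta X$. Hence $P_\theta X\in\Wcal$ for every $\theta<1$.

Now $X^\rho-P_\rho X\in\Wcal$ solves $(E_\rho)$ with data $(0,\eta^\rho-P_\rho\eta,0)$. By Lemma \ref{lem:energy},
\[
[\eta^\rho-P_\rho\eta,\,X^\rho-P_\rho X]\le0 .
\]
Since $P_\rho\eta\to\eta$ and $P_\rho\nabla X\to\nabla X$ strongly, we get $\limsup[\eta^\rho,X^\rho]\le[\eta,X]$. By Minty's argument, $\eta=\Psi(\nabla X)$. Thus $X$ is a Wiener solution.

\emph{Step IV (the variational inequality):}
A test process $Z$ belongs to $\Wcal$ and solves $(E_1)$ with data $(Z_0,0,G)$. Apply Lemma \ref{lem:energy} to $P_\rho(X-Z)$, drop the term containing $B$, and let $\rho\to1$. For a.e.\ $t$,
\[
\frac12\E\|X_t-Z_t\|^2\le\frac12\E\|x-Z_0\|^2-\E\int_0^t\big[(G,X-Z)+(\eta,\nabla(X-Z))\big]ds .
\]
Since $(\eta,\nabla(X-Z))\ge\Phi(X)-\Phi(Z)$, this implies \eqref{eq:svi}.
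\end{proof}

\appendix

\section{Extension of divergence-free fields}

Extension theorems of the following kind are known, see e.g.\ \cite{KMPT}. We prove the version that we need by a Hestenes-type reflection.

\begin{lem}\label{lem:ext}
Let $\alpha\in(0,1)$. Every $\bb\in C^\alpha(\overline\Ocal;l^2(\R^d))$ satisfying Assumption \ref{A1} has a divergence-free $C^\alpha$-extension to $\R^d$ with support in a fixed ball. The extension depends linearly and continuously on $\bb$.
\end{lem}

\begin{proof}
It suffices to treat a single field $b$, because the $C^\alpha$-norm of $\bb$ is equivalent to the supremum of $\|\sum_ic_ib_i\|_{C^\alpha}$ over finitely supported unit vectors $c\in l^2$.

There is a smooth field $\theta$ with $\langle\theta,\nu\rangle\le-1$ a.e.\ on $\partial\Ocal$ \cite[Lemma 1.5.1.9]{Gr}. After multiplying $\theta$ by a large constant, we have $\xi+t\theta(\xi)\in\Ocal$ whenever $0<\operatorname{dist}(\xi,\Ocal)\le t\le t_0$, for some $t_0>0$. Let $r$ be a regularized distance to $\overline\Ocal$ \cite[Chapter VI, \S2]{St}. Thus $r$ is smooth outside $\overline\Ocal$, $\operatorname{dist}(\cdot,\Ocal)\le r\le C\operatorname{dist}(\cdot,\Ocal)$, and $|\nabla r|+r|\nabla^2r|\le C$.

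On a small neighborhood $\mathcal U$ of $\overline\Ocal$, set $\Theta_n:=\operatorname{id}+nr\theta$ for $n=1,2$. Let $b^*:=b$ on $\overline\Ocal$ and
\[
b^*:=2\operatorname{adj}(D\Theta_1)\,b\circ\Theta_1-\operatorname{adj}(D\Theta_2)\,b\circ\Theta_2\qquad\text{on }\mathcal U\setminus\overline\Ocal .
\]
By Piola's identity, $\div b^*=0$ outside $\overline\Ocal$. Since $\theta\otimes\nabla r$ has rank at most one, $\operatorname{adj}(D\Theta_n)=I+nE+rR_n$, where $E$ and $R_n$ are bounded and their gradients are bounded by $C/r$. Hence
\[
b^*=2b\circ\Theta_1-b\circ\Theta_2+2E(b\circ\Theta_1-b\circ\Theta_2)+r(2R_1b\circ\Theta_1-R_2b\circ\Theta_2).
\]
In the last two terms, $E$ and $R_n$ multiply $C^\alpha$-functions of size $O(r^\alpha)$. So these terms, extended by zero to $\overline\Ocal$, are of class $C^\alpha$. Thus $b^*\in C^\alpha(\mathcal U)$. Being continuous across $\partial\Ocal$, it is divergence-free in $\mathcal U$.

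Finally, let $\chi\in C_c^\infty(\mathcal U)$ equal one near $\overline\Ocal$, and let $Q\supset\overline{\mathcal U}$ be an open ball. The bounded function $\div(\chi b^*)$ has integral zero on each component of $Q\setminus\overline\Ocal$, because $\langle b,\nu\rangle=0$. For $1<s<\infty$, Bogovski\u\i's operator \cite[Section III.3]{Ga} gives a field $w\in W_0^{1,s}(Q\setminus\overline\Ocal)$ with $\div w=\div(\chi b^*)$, depending linearly and continuously on the right-hand side. For large $s$, its extension by zero is of class $C^\alpha$. Then $\chi b^*-w$ is the required extension.
\end{proof}

\end{document}
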